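\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{priorTheorem}{Theorem}
\renewcommand{\thepriorTheorem}{\Alph{priorTheorem}}
\numberwithin{equation}{section}

\def\OSC{{\rm OSC}}
\def\INF{{\rm INF}}
\def\ZB{\mathfrak B}
\def\ZM{\mathfrak M}
\def\ZK{\mathcal K}
\def\ZR{\mathbb R}
\def\ZI{\mathbb I}
\def\ve{\varepsilon}
\def\Atr{A_\infty^{\rm tr}}
\def\Aw{A_\infty^{\rm weak}}

\title[Weights in good-$\lambda$ inequalities]{A characterization of weights in good-$\lambda$ inequalities for couples of functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all weights for which Karagulyan's good-$\lambda$ inequality for weakly dominated couples of functions holds in a measure space with a doubling ball-basis. They are described by a condition on single balls, which we call trimmed $A_\infty$. The same condition is necessary and sufficient for the accompanying $L^p$ inequality, for each $0<p<\infty$. We also determine the best exponent for every weight, allow spaces of finite measure, and show that doubling cannot be omitted. On the line the new class equals weak $A_\infty$. In $\ZR^n$, $n\ge2$, it lies strictly between $A_\infty$ and weak $A_\infty$.
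\end{abstract}

\maketitle

\section{Introduction}

Since the papers of Burkholder--Gundy \cite{BG} and Coifman--Fefferman \cite{CF}, good-$\lambda$ inequalities have been a standard way to compare the norms of two functions. Karagulyan \cite{K2} derived such an inequality from a single assumption on local oscillations, for every $A_\infty$ weight. Our purpose is to replace the hypotheses of his theorem by necessary and sufficient ones. We work in the setting introduced in \cite{K1}.

\begin{definition}
A ball-basis in a measure space $(X,\ZM,\mu)$ is a family $\ZB\subset\ZM$, whose members are called balls, such that
\begin{enumerate}
\item[B1)] every ball has finite positive measure;
\item[B2)] every two points lie in a common ball;
\item[B3)] for $E\in\ZM$ and $\sigma>0$ there are at most countably many balls $B_k$ with $\mu(E\bigtriangleup\bigcup_kB_k)<\sigma$;
\item[B4)] every ball $B$ has a hull $B^*\in\ZB$, which contains all balls $A$ with $A\cap B\ne\varnothing$, $\mu(A)\le2\mu(B)$, and satisfies $\mu(B^*)\le\ZK\mu(B)$ with a fixed constant $\ZK$.
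\end{enumerate}
The basis is doubling, with constant $\eta\ge2$, if every ball $A$ with $\mu(A)<\mu(X)/2$ lies in a ball $B$ with $2\mu(A)\le\mu(B)\le\eta\mu(A)$.
\end{definition}

All sets and functions below are measurable, and functions are real valued. We write $a\lesssim b$ if $a\le cb$ with $c$ depending only on $\ZK$ and $\eta$. A weight is a function $w\ge0$ integrable on every ball, and $w(E)=\int_Ew\,d\mu$. Put $d_B(E)=\mu(E\cap B)/\mu(B)$ and, for $0<\alpha<1$,
\begin{align*}
\OSC_{B,\alpha}(f)&=\inf_{S\subset B:\,d_B(S)\ge\alpha}\ \sup_{x,y\in S}|f(x)-f(y)|,\\
\INF_{B,\alpha}(g)&=\inf_{S\subset B:\,d_B(S)\ge\alpha}\|g\|_{L^\infty(S)}.
\end{align*}
The weak domination condition of \cite{K2}, with parameters $\alpha$ and $\beta>0$, reads
\begin{equation}\label{dom}
\OSC_{B,\alpha}(f)\le\beta\cdot\INF_{B,1-\alpha}(g),\quad B\in\ZB.
\end{equation}
It is written there with a strict sign, which makes no difference to our results (see the comment after Lemma \ref{L5}). The $A_\infty$ condition is
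\begin{equation}\label{Ainf}
w(E)\le\gamma\, d_B(E)^\delta\, w(B),\quad E\subset B\in\ZB,
\end{equation}
where we take $\gamma\ge1$ and $0<\delta\le1$.

\begin{priorTheorem}[{\cite[Theorem 1.1]{K2}}]\label{TA}
Let $\ZB$ be doubling, $\mu(X)=\infty$, and let $w$ satisfy \eqref{Ainf}. Then \eqref{dom} implies
\[
w\{|f|>2\lambda,\ |g|\le\lambda/\beta\}\le C(1-\alpha)^\delta\,w\{|f|>\lambda\},\quad\lambda>0.
\]
\end{priorTheorem}

In \cite{K2} the inequality is displayed with $\mu$ on both sides and $C\lesssim\gamma$, while its proof and corollary concern $w$. The last step of that proof transfers a covering estimate from $\mu$ to $w$, so in the weighted form we let $C$ depend on $w$. Both forms are contained in Theorem \ref{T2} below.

For $0<\ve<1$ denote by $\Gamma_w(\ve)$ the least constant such that
\begin{equation}\label{GL}
w\{|f|>2\lambda,\ |g|\le\lambda/\beta\}\le\Gamma_w(\ve)\,w\{|f|>\lambda\}
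\end{equation}
whenever $f,g,\beta$ satisfy \eqref{dom} with $\alpha=1-\ve$, and $\lambda>0$ satisfies
\[
w\{|f|>\lambda\}<\infty,\qquad \mu\{|f|>\lambda\}\le\mu(X)/2.
\]
The second restriction is void if $\mu(X)=\infty$. If $\mu(X)<\infty$, constant functions show that some such restriction is needed. Always $\Gamma_w\le1$. Nothing is lost by considering only absolutely continuous $w$: if a measure charges a $\mu$-null subset $Z$ of a ball, then $f=3\ZI_Z$ shows that the best constant is $1$.

For a function $v\ge0$ define its quantiles and trimmed means on a ball by
\[
Q_B(v,s)=\inf\{t\ge0:\ d_B(\{v>t\})\le s\},\qquad
\langle v\rangle_{B,h}=\int_h^1Q_B(v,s)\,ds.
\]
Thus $\langle v\rangle_{B,0}$ is the average of $v$ over $B$, and $\langle v\rangle_{B,h}$ ignores the portion $h$ of the ball on which $v$ is largest.

\begin{definition}
A weight $w$ belongs to the trimmed class $\Atr$ if there are $\gamma,\delta>0$ such that
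\begin{equation}\label{tr}
u\,Q_B(w,u)\le\gamma u^\delta\,\langle w\rangle_{B^*,u^2},\quad B\in\ZB,\quad 0<u\le\frac1{2\ZK}.
\end{equation}
\end{definition}

We call $f$ \emph{normalized} if $w\{|f|>\lambda\}<\infty$ for all $\lambda>0$ and both $\mu\{f>0\}$ and $\mu\{f<0\}$ are at most $\mu(X)/2$. For $\mu(X)<\infty$ this just says that $0$ is a median of $f$. Our main result is the following.

\begin{theorem}\label{T1}
For an arbitrary ball-basis $\ZB$ and an arbitrary weight $w$, conditions {\rm(a)--(c)} are equivalent:
\begin{enumerate}
\item[(a)] $\Gamma_w(\ve)<1$ for some $\ve$;
\item[(b)] there are $\gamma,\delta>0$ such that $\Gamma_w(\ve)\le\gamma\ve^\delta$ for all $0<\ve<1$;
\item[(c)] for some (equivalently, every) $0<p<\infty$ there are $\alpha$ and $C$ such that
\begin{equation}\label{norm}
\|f\|_{L^p(w)}\le C\beta\|g\|_{L^p(w)}
\end{equation}
whenever $f$ is normalized and \eqref{dom} holds.
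\end{enumerate}
In {\rm(c)} one can take any $\alpha$ with $\Gamma_w(1-\alpha)<1$.

If $\ZB$ is doubling, these conditions hold if and only if $w\in\Atr$. If $\ZB$ is not doubling, they fail for every weight with $w(B)>0$ for all $B\in\ZB$.
\end{theorem}

The rate of decay in (b) can also be determined. Let $\Theta_w(\theta)$, $0<\theta<1$, be the least constant such that
\[
w(E)\le\Theta_w(\theta)\,w(B^*\setminus H)
\]
whenever $E\subset B\in\ZB$, $d_B(E)\le\theta$, and $d_A(H)\le\theta$ for every ball $A$ with $\mu(A\cap E)>0$. The last requirement says that the maximal function of $\ZI_H$ is at most $\theta$ on $E$.

\begin{theorem}\label{T2}
Let $\ZB$ be doubling. For every weight $w$,
\begin{align}
&\Gamma_w(\ve)\ge\Theta_w\big(\ve/(2\ZK)\big),&&0<\ve<1,\label{low}\\
&\Gamma_w(\ve)\lesssim\log(1/\ve)\,\Theta_w(4\eta\ZK\ve),&&0<\ve\le1/(8\eta\ZK).\label{up}
\end{align}
Suppose in addition that, for some $\gamma\ge1$, $0<\delta\le1$ and $0<h\le1/2$,
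\begin{equation}\label{fix}
w(E)\le\gamma\,d_B(E)^\delta\,w(B^*\setminus H)\quad\text{whenever }E\subset B\in\ZB,\ d_{B^*}(H)\le h.
\end{equation}
Then $\Gamma_w(\ve)\lesssim\log(1/h)\,\gamma\ve^\delta$ for $0<\ve\le h/2$.
\end{theorem}

Consequently the supremum of the exponents $\delta$ possible in (b) equals the supremum of those with $\Theta_w(\theta)=O(\theta^\delta)$. We do not know whether the logarithm in \eqref{up} is needed.

Condition \eqref{Ainf} implies \eqref{fix} with constant $2\gamma$ and $h=(2\gamma)^{-1/\delta}$, since then $w(B^*\cap H)\le w(B^*)/2$. For $\ve>h/2$ we have $\gamma\ve^\delta\ge1/4$. Hence $A_\infty$ weights satisfy
\[
\Gamma_w(\ve)\lesssim\delta^{-1}\log(2\gamma)\,\gamma\ve^\delta,\quad0<\ve<1.
\]
This is Theorem \ref{TA}, now also for $\mu(X)<\infty$. In the unweighted case we obtain the exact range of $\alpha$ as well.

\begin{corollary}\label{C1}
Let $\ZB$ be doubling and $w=1$. If $\alpha>\eta/(\eta+1)$, then $\Gamma_w(1-\alpha)<1$ and \eqref{norm} holds for all $0<p<\infty$, whatever the value of $\ZK$. For every integer $\eta\ge2$ there is a basis for which both assertions fail at $\alpha=\eta/(\eta+1)$.
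\end{corollary}

In $\ZR^n$ with Lebesgue measure and the basis of cubes, the natural class to compare with is Sawyer's weak $A_\infty$ \cite{Saw}; see also \cite{AHT,KKM}. We denote it by $\Aw$. It is defined by \eqref{Ainf} with $w(2B)$ in place of $w(B)$. Whether it suffices for Theorem \ref{TA} depends on the dimension.

\begin{theorem}\label{T3}
On the line, $A_\infty\subsetneq\Atr=\Aw$. In $\ZR^n$ with $n\ge2$,
\[
A_\infty\subsetneq\Atr\subsetneq\Aw.
\]
In particular, for $n\ge2$ there is a weak $A_\infty$ weight with $\Gamma_w(\ve)=1$ for all $\ve$.
\end{theorem}

Let us comment on earlier work. The functional $\OSC_{B,\alpha}$ goes back to John and Str\"omberg \cite{Str} and to Jawerth and Torchinsky \cite{JT}. Corollary \ref{C1} is an analogue of Str\"omberg's threshold $1/2$ for cubes. The results of \cite{K2} on operators were extended in \cite{K3}, where local exponential estimates are obtained without doubling. Fujii \cite{Fu} and Poelhuis and Torchinsky \cite{PT} proved weighted estimates under a sufficient two-weight condition in which, as in \eqref{fix}, a small set is removed on the right. For equal weights their condition is $A_\infty$. Lerner and Ombrosi \cite{LO} recently showed that the $C_p$ condition characterizes the Coifman--Fefferman and Fefferman--Stein inequalities for $1<p<\infty$. There the majorant is a particular maximal function. Here it is an arbitrary $g$ satisfying \eqref{dom}, and the resulting class does not depend on $p$.

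Three known ideas enter our proofs. Pairs of sets that are never both dense in one ball were studied by Garnett and Jones \cite{GJ} and Uchiyama \cite{U}, and Lemma \ref{L6} is an elementary substitute for their construction of BMO functions. Lemma \ref{L4} uses the bound of an average by maximal functions of quantiles, as in \cite{Le}. The passage from (a) to (c) is the rearrangement argument of Bagby and Kurtz \cite{BK}.

\section{Covering properties of ball-bases}

By \cite[Lemmas 2.3 and 2.4]{K2}, $X$ is a countable union of balls, and $X$ is itself a ball if $\mu(X)<\infty$. In particular $\mu$ is $\sigma$-finite. Hence every family of balls has a countable subfamily whose union contains each member of the family up to a null set. We call this union the \emph{essential union} of the family. For $0<\ve<1$ let $[E]_\ve$ be the essential union of the balls $B$ with $d_B(E)>\ve$. We shall often use that $d_{B^*}(E)\ge d_B(E)/\ZK$.

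The next two lemmas are versions of the covering and density lemmas of \cite{K1}.

\begin{lemma}\label{L1}
A family of balls with bounded measures contains a countable disjoint subfamily $\{B_i\}$ such that every ball of the family lies in some $B_i^*$.
\end{lemma}

\begin{proof}
Let $R$ bound the measures. At step $k=0,1,\ldots$ select a maximal disjoint collection of balls of the family that have measure in $(2^{-k-1}R,2^{-k}R]$ and miss all balls selected earlier. Every ball $A$ of the family meets a selected ball $B$ with $\mu(A)\le2\mu(B)$, so $A\subset B^*$. Countability follows from $\sigma$-finiteness.
\end{proof}

\begin{lemma}\label{L2}
We have $\mu([E]_\ve)\le\ZK\mu(E)/\ve$, and $E\subset[E]_\ve$ a.e.
\end{lemma}

\begin{proof}
The estimate follows from Lemma \ref{L1}. Suppose that $D\subset E\setminus[E]_\ve$ and $0<\mu(D)<\infty$. Given $\sigma>0$, take balls $A_k$ with $\mu(D\bigtriangleup\bigcup A_k)<\sigma$ and discard those with $\mu(A_k\cap D)=0$. The remaining ones satisfy $d_{A_k}(E)\le\ve$, so $\mu(A_k\setminus D)\ge(1-\ve)\mu(A_k)$. Applying Lemma \ref{L1} to them, we get
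\[
\mu(D)-\sigma\le\ZK\sum_i\mu(B_i)\le\ZK\sigma/(1-\ve),
\]
which is impossible for small $\sigma$.
\end{proof}

The following is a variant of the balanced covering in \cite[Lemma 2.6]{K2}.

\begin{lemma}\label{L3}
Let $\ZB$ be doubling, $0<u<1$, $\mu(E)<\infty$ and $\mu(E)\le u\mu(X)$. Then there are disjoint balls $B_i$ with
\[
u<d_{B_i}(E)\le\eta u,\qquad \mu(E)\le\eta\ZK u\sum_i\mu(B_i).
\]
\end{lemma}

\begin{proof}
Call a ball $B$ terminal if $d_B(E)>u$, while $d_A(E)\le u$ for all balls $A\supset B$ with $\mu(A)\ge2\mu(B)$. Balls with $d_B(E)>u$ have measure less than $\mu(E)/u$, so each of them lies in a terminal ball.

If $B$ is terminal, then $d_A(E)\le\eta u$ for every ball $A\supset B$. For $\mu(A)<\mu(X)/2$ this follows by applying the doubling property to $A$. Otherwise $\mu(E)\le u\mu(X)\le2u\mu(A)$.

Apply Lemma \ref{L1} to the terminal balls. By Lemma \ref{L2} the hulls $B_i^*$ cover almost all of $E$, and $\mu(E\cap B_i^*)\le\eta u\ZK\mu(B_i)$.
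\end{proof}

We need three elementary properties of quantiles. First, for $t\ge0$,
\begin{equation}\label{q1}
Q_B(v,s)>t\iff d_B(\{v>t\})>s.
\end{equation}
Second, if $0<h<1/2$ and $T=\{x\in B:\ v(x)>Q_B(v,2h)\}$, then
\begin{equation}\label{q2}
d_B(T)\le2h,\qquad\int_{B\setminus T}v\,d\mu\le2\mu(B)\langle v\rangle_{B,h}.
\end{equation}
Indeed, the average of $\min\{v,Q_B(v,2h)\}$ over $B$ equals $2hQ_B(v,2h)+\langle v\rangle_{B,2h}$. Third, if $d_B(H)\le h\le h'<1$, then $Q_B(v,s+h)\le Q_B(v\ZI_{X\setminus H},s)$, and so
\begin{equation}\label{q3}
\langle v\rangle_{B,h'}\le\langle v\ZI_{X\setminus H}\rangle_{B,h'-h}.
\end{equation}

The next lemma turns estimates on single balls into a global one. Each level set of the weight gets its own covering, so no doubling property of $w$ is required.

\begin{lemma}\label{L4}
Let $\ZB$ be doubling, $0<u<1$, $0<h\le1/2$ and $0\le v\in L^1(\mu)$. Let $w(E)<\infty$, $\mu(E)\le u\mu(X)$, and put $E_t=\{x\in E:\ w(x)>t\}$. Suppose that
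\begin{equation}\label{key}
ut\le\kappa\langle v\rangle_{B^*,h}\quad\text{whenever }t>0\text{ and }u<d_B(E_t)\le\eta u.
\end{equation}
Then $w(E)\lesssim\kappa\log(1/h)\int v\,d\mu$.
\end{lemma}

\begin{proof}
Put $J=\lceil\log_2(1/h)\rceil$, $\Omega_{j,k}=[\{v>2^k\}]_{2^{-j}}$ and
\[
N=\sum_{j=1}^J\sum_{k\in\mathbb Z}2^{k-j}\,\ZI_{\Omega_{j,k}}.
\]
By Lemma \ref{L2},
\[
\int N\,d\mu\le\ZK J\sum_k2^k\mu\{v>2^k\}\le2\ZK J\int v\,d\mu.
\]
If $A$ is a ball and $Q_A(v,2^{-j})>2^k$, then $A\subset\Omega_{j,k}$ a.e.\ by \eqref{q1}. Since $a\le\sum_{k:\,2^k<a}2^k$ for $a\ge0$, we obtain
\[
\langle v\rangle_{A,h}\le\sum_{j=1}^J2^{-j}Q_A(v,2^{-j})\le N\quad\text{a.e.\ on }A.
\]
For $t>0$ we have $\mu(E_t)\le w(E)/t<\infty$, so Lemma \ref{L3} applies to $E_t$. By \eqref{key}, $\kappa N\ge ut$ a.e.\ on each of the resulting disjoint balls. Hence $\mu(E_t)\le\eta\ZK u\,\mu\{\kappa N\ge ut\}$, and
\[
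w(E)=\int_0^\infty\mu(E_t)\,dt\le\eta\ZK\kappa\int N\,d\mu.\qedhere
\]
\end{proof}

\section{Separated sets}

In this section the ball-basis is arbitrary. Write $E\prec_\ve F$ if $E\subset F$ and
\[
\min\{d_B(E),\,d_B(X\setminus F)\}\le\ve\quad\text{for every }B\in\ZB.
\]
Call $F$ \emph{small} if $w(F)<\infty$ and $\mu(F)\le\mu(X)/2$. Taking $B=X$ when $\mu(X)<\infty$, we see that
\begin{equation}\label{small}
\mu(E)\le\ve\mu(X)\quad\text{if $E\prec_\ve F$, $F$ is small and $\ve<1/2$.}
\end{equation}

\begin{lemma}\label{L5}
If \eqref{dom} holds with $\alpha=1-\ve$, then
\begin{equation}\label{lev}
\{|f|>\lambda+\tau,\ \beta|g|\le\tau\}\prec_\ve\{|f|>\lambda\},\quad\lambda,\tau\ge0.
\end{equation}
Moreover, $\Gamma_w(\ve)$ is the least constant such that $w(E)\le\Gamma_w(\ve)w(F)$ whenever $E\prec_\ve F$ and $F$ is small. In particular, $\Gamma_w$ is nondecreasing.
\end{lemma}

\begin{proof}
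Denote the sets in \eqref{lev} by $E$ and $F$, and suppose that $d_B(E)>\ve$ and $d_B(X\setminus F)>\ve$. Then $\beta\,\INF_{B,\ve}(g)\le\tau$. For some $\sigma>0$ the set $E'=E\cap\{|f|>\lambda+\tau+\sigma\}$ also satisfies $d_B(E')>\ve$. Every $S\subset B$ with $d_B(S)\ge1-\ve$ meets both $E'$ and $X\setminus F$. Hence $\OSC_{B,1-\ve}(f)\ge\tau+\sigma$, contrary to \eqref{dom}. This proves \eqref{lev}, and for $\tau=\lambda$ these are the sets in \eqref{GL}.

Conversely, let $E\prec_\ve F$. Put $g=1$, $\beta=\lambda=1$ and $f=1+\frac35(\ZI_E+\ZI_F)$. For every ball $B$, one of the sets $B\setminus E$ and $B\cap F$ has density at least $1-\ve$ in $B$. So $\OSC_{B,1-\ve}(f)\le3/5$ and \eqref{dom} holds. The sets in \eqref{GL} are now exactly $E$ and $F$.
\end{proof}

The last couple satisfies \eqref{dom} strictly and has $g=1$. Thus $\Gamma_w$ does not change if we require a strict sign, or the strong domination of \cite{K2}, in which $\INF_{B,1-\alpha}(g)$ is replaced by the essential infimum of $|g|$ on $B$. In (c), a strict sign is obtained by doubling $\beta$ and adding to $|g|$ a positive function of arbitrarily small $L^p(w)$ norm.

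\begin{lemma}\label{L6}
Let $0<a,b<1$ and $\ve=ab/(2\ZK^2)$. If $E\prec_\ve F$, then there is a set $G$ with $E\prec_aG\prec_bF$. Consequently
\begin{equation}\label{sub}
\Gamma_w\big(ab/(2\ZK^2)\big)\le\Gamma_w(a)\,\Gamma_w(b).
\end{equation}
\end{lemma}

\begin{proof}
Let $H=X\setminus F$. For rational $r>0$, let $U_r$ be the essential union of the balls $A$ with $\mu(A)\le r$ and $d_A(E)>a$. Let $V_r$ be the essential union of the balls $A$ with $\mu(A)\le r$ and $d_A(H)>b$. Define
\[
G=F\cap\Big(E\cup\bigcup_r(U_r\setminus V_r)\Big).
\]
Then $E\subset G\subset F$.

Suppose $d_B(E)>a$. Then $d_{B^*}(E)>\ve$, so $d_B(H)\le\ve$ and $d_{B^*}(H)\le\ve$. Choose a rational $r\in[\mu(B),2\mu(B)]$. Since $B\subset U_r$ a.e., we have $B\setminus G\subset H\cup V_r$ a.e. The balls forming $V_r$ that meet $B$ lie in $B^*$, so $B\cap V_r\subset[H\cap B^*]_b$ a.e. Lemma \ref{L2} gives
\[
d_B(X\setminus G)\le\ve+\ZK^2\ve/b\le a.
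\]
Thus $E\prec_aG$.

Suppose $d_B(H)>b$. Then, in the same way, $d_B(E)\le\ve$ and $d_{B^*}(E)\le\ve$. For $r\ge\mu(B)$ we have $B\subset V_r$ a.e., and for $r<\mu(B)$ we have $B\cap U_r\subset[E\cap B^*]_a$ a.e. Hence
\[
d_B(G)\le\ve+\ZK^2\ve/a\le b,
\]
that is, $G\prec_bF$. If $F$ is small, so is $G$, and \eqref{sub} follows from Lemma \ref{L5}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{The lower bound.} Let $B,E,H$ be as in the definition of $\Theta_w(\theta)$ with $\theta=\ve/(2\ZK)$, and put $F=[E]_\ve\setminus H$. The set $E\cap[H]_\theta$ is null, so Lemma \ref{L2} gives $E\subset F$ a.e. We remove a null set from $E$ to have $E\subset F$.

Let $A$ be a ball with $d_A(E)>\ve$. Then $A\subset[E]_\ve$ a.e.\ and $d_A(H)\le\theta$, so $d_A(X\setminus F)\le\ve$. Hence $E\prec_\ve F$. Every such $A$ meets $B$ and has $\mu(A)<\mu(E)/\ve\le\mu(B)$, so $F\subset B^*\setminus H$. Also $\mu(F)\le\ZK\mu(E)/\ve\le\mu(B)/2$. Thus $F$ is small, and $w(E)\le\Gamma_w(\ve)w(B^*\setminus H)$. This is \eqref{low}.

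\emph{The upper bound.} Let $\ve\le1/(8\eta\ZK)$ and $E\prec_\ve F$ with $F$ small. Put
\[
v=w\ZI_F,\qquad u=4\ZK\ve,\qquad\theta=\eta u.
\]
By \eqref{small}, $\mu(E)\le u\mu(X)$. We verify \eqref{key}. Fix $t>0$ and a ball $B$ with $u<d_B(E_t)\le\theta$, and set
\[
H=B^*\setminus F,\qquad T=\{x\in B^*:\ v(x)>Q_{B^*}(v,2\ve^2)\}.
\]
Since $d_{B^*}(E)>\ve$, we have $d_{B^*}(H)\le\ve$. By \eqref{q2} and Lemma \ref{L2},
\[
\mu([T]_u)\le2\ZK^2\ve^2\mu(B)/u\le u\mu(B)/4.
\]
By Lemma \ref{L1}, $[H]_u$ is covered by the hulls of disjoint balls $A_i$ with $d_{A_i}(H)>u$. They satisfy $\sum\mu(A_i)\le\mu(H)/u\le\mu(B)/4$. Moreover $d_{A_i^*}(X\setminus F)>\ve$, and so $d_{A_i^*}(E)\le\ve$. Therefore
\[
\mu(E\cap[H]_u)\le\ve\ZK\sum_i\mu(A_i)\le u\mu(B)/4.
\]
It follows that $E'=(E_t\cap B)\setminus([H]_u\cup[T]_u)$ satisfies $u/2\le d_B(E')\le\theta$. Every ball $A$ with $\mu(A\cap E')>0$ has $d_A(H\cup T)\le2u\le\theta$. The definition of $\Theta_w$ and \eqref{q2} now give
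\begin{align*}
\frac{ut}2\mu(B)\le w(E')&\le\Theta_w(\theta)\,w\big(B^*\setminus(H\cup T)\big)\\
&=\Theta_w(\theta)\int_{B^*\setminus T}v\,d\mu\le2\ZK\Theta_w(\theta)\mu(B)\langle v\rangle_{B^*,\ve^2}.
\end{align*}
Lemma \ref{L4} yields $w(E)\lesssim\Theta_w(\theta)\log(1/\ve)w(F)$, and \eqref{up} follows from Lemma \ref{L5}.

\emph{The case \eqref{fix}.} Let $\ve\le h/2$. We may assume $\ve\le1/(8\eta\ZK)$, since otherwise $1\lesssim\gamma\ve^\delta$. Keep the notation above, but take $T=\{x\in B^*:\ v(x)>Q_{B^*}(v,h/2)\}$. Then $d_{B^*}(H\cup T)\le h$, so by \eqref{fix} and \eqref{q2},
\[
ut\mu(B)\le w(E_t\cap B)\le2\ZK\gamma\theta^\delta\mu(B)\langle v\rangle_{B^*,h/4}.
\]
Lemmas \ref{L4} and \ref{L5} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{{\rm(a)} and {\rm(b)} are equivalent.} Clearly (b) implies (a). If $\Gamma_w(a)<1$ and $r=a/(2\ZK^2)$, then \eqref{sub} gives $\Gamma_w(ar^k)\le\Gamma_w(a)^{k+1}$ for $k\ge0$. Since $\Gamma_w$ is nondecreasing and at most $1$, (b) follows.

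\emph{{\rm(a)} implies {\rm(c)} for every $p$.} Let $\Gamma_w(1-\alpha)<q<1$ and $g\in L^p(w)$. The positive and negative parts of $f$ also satisfy \eqref{dom}, so we may assume $f\ge0$. By Lemma \ref{L5},
\[
w\{f>\lambda+\tau\}\le q\,w\{f>\lambda\}+w\{\beta|g|>\tau\},\quad\lambda,\tau\ge0.
\]
Let $f_w(t)=\inf\{\lambda\ge0:\ w\{|f|>\lambda\}\le t\}$, and define $g_w$ in the same way. Put $\rho=q^{-1/2}$ and $\sigma=1-q^{1/2}$. Taking $\lambda=f_w(\rho t)$ and $\tau=\beta g_w(\sigma t)$, we get
\[
f_w(t)\le f_w(\rho t)+\beta g_w(\sigma t),\quad t>0.
\]
As $f$ is normalized, $f_w$ is finite and tends to zero at infinity. Hence $f_w(t)\le\beta\sum_{k\ge0}g_w(\sigma\rho^kt)$. The $k$th term of this series has $L^p(0,\infty)$ quasi-norm $(\sigma\rho^k)^{-1/p}\|g\|_{L^p(w)}$. Summing the powers $\min\{1,p\}$ of these quantities gives \eqref{norm}.

\emph{{\rm(c)} for one $p$ implies {\rm(a)}.} Put $a=(1-\alpha)/3$ and $\ve=a^2/(2\ZK^2)$. Let $E\prec_\ve F$ with $F$ small, and take $G$ with $E\prec_aG\prec_aF$. We claim that $f=\ZI_G$ and $g=\ZI_{F\setminus E}$ satisfy \eqref{dom} with $\beta=1$.

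If $d_B(G)\le a$ or $d_B(X\setminus G)\le a$, then $\OSC_{B,\alpha}(f)=0$. Otherwise $d_B(X\setminus F)\le a$ and $d_B(E)\le a$. In that case $d_B(\{g=0\})<1-\alpha$, so $\INF_{B,1-\alpha}(g)=1$. This proves the claim. Since $f$ is normalized,
\[
w(E)\le w(G)\le C^p\big(w(F)-w(E)\big).
\]
Thus $\Gamma_w(\ve)\le C^p/(1+C^p)<1$.

\emph{Sufficiency of $\Atr$.} Let $\ZB$ be doubling and let \eqref{tr} hold. Take $u\le1/(2\ZK)$ and $\ve=u^2/2$. Let $E\prec_\ve F$ with $F$ small, and put $v=w\ZI_F$. Suppose that $d_B(E_t)>u$. Then $Q_B(w,u)>t$. Also $d_{B^*}(E)>u/\ZK>\ve$, whence $d_{B^*}(X\setminus F)\le\ve$. By \eqref{tr} and \eqref{q3},
\[
ut\le\gamma u^\delta\langle w\rangle_{B^*,2\ve}\le\gamma u^\delta\langle v\rangle_{B^*,\ve}.
\]
In view of \eqref{small}, Lemmas \ref{L4} and \ref{L5} give $\Gamma_w(\ve)\lesssim\gamma(2\ve)^{\delta/2}\log(1/\ve)$. This tends to zero with $\ve$, so (a) holds.

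\emph{Necessity of $\Atr$.} Let $\ZB$ be doubling and let (b) hold. We may assume $\delta\le1$. By \eqref{low}, $\Theta_w(\theta)\lesssim\gamma\theta^\delta$ for $\theta<1/(2\ZK)$. Fix a ball $B$, a number $u\le1/(2\ZK)$ and $0<t<Q_B(w,u)$. Put $S=\{x\in B:\ w(x)>t\}$ and $m=d_B(S)$, so that $m>u$. It suffices to show that
\begin{equation}\label{goal}
t\lesssim(1+\gamma)u^{\delta-1}\langle w\rangle_{B^*,u^2}.
\end{equation}

We have $Q_{B^*}(w,s)>t$ for $s<m/\ZK$, and $u^2\le m/(2\ZK)$. Hence $\langle w\rangle_{B^*,u^2}\ge tm/(2\ZK)$. This gives \eqref{goal} if $m\ge1/(8\ZK^3)$.

If $m<1/(8\ZK^3)$, put
\[
\theta=4\ZK^2m<\frac1{2\ZK},\qquad T=\{x\in B^*:\ w(x)>Q_{B^*}(w,2m^2)\}.
\]
By \eqref{q2} and Lemma \ref{L2}, $\mu([T]_\theta)\le m\mu(B)/2$. The sets $E=S\setminus[T]_\theta$ and $H=T$ are allowed in the definition of $\Theta_w(\theta)$. Therefore
\[
\frac{tm}2\mu(B)\le w(E)\le\Theta_w(\theta)\,w(B^*\setminus T)\lesssim\gamma m^\delta\mu(B)\langle w\rangle_{B^*,m^2}.
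\]
Since $m>u$ and $\delta\le1$, this implies \eqref{goal}.

\emph{Necessity of doubling.} Let $w(B)>0$ for all balls, and let $\Gamma_w(\ve)<1$, where we may assume $\ve\le1/2$. We show that $\ZB$ is doubling with $\eta=2\ZK/\ve\ge4$. If not, there is a ball $A$ with $\mu(A)<\mu(X)/2$ such that every ball $B\supset A$ with $\mu(B)\le\eta\mu(A)$ has measure less than $2\mu(A)$. All such balls lie in $A^*$, and $A^*$ is one of them.

Let $D$ be a ball with $d_D(A^*)>\ve$. Then $\mu(D)<2\mu(A)/\ve$. Take whichever of $D$ and $A^*$ has the larger measure. Its hull contains both and has measure at most $\eta\mu(A)$, so it lies in $A^*$. Thus $D\subset A^*$, which proves $A^*\prec_\ve A^*$.

If $\mu(X)<\infty$, then $X$ is a ball of measure greater than $2\mu(A)$, so $\mu(X)>\eta\mu(A)>2\mu(A^*)$. Hence $A^*$ is small in all cases. Since $w(A^*)>0$, Lemma \ref{L5} gives $\Gamma_w(\ve)=1$, a contradiction.
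\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $\ve=1-\alpha<1/(\eta+1)$ and $E\prec_\ve F$ with $F$ small. By \eqref{small} we can apply Lemma \ref{L3} with $u=\ve$. The resulting balls satisfy $d_{B_i}(E)\le\eta\ve$ and $d_{B_i}(X\setminus F)\le\ve$. Hence
\[
\mu(E)\le\eta\ZK\ve\sum_i\mu(B_i)\le R\,\mu(F\setminus E),\qquad R=\frac{\eta\ZK\ve}{1-(\eta+1)\ve}.
\]
So $\Gamma_w(\ve)\le R/(1+R)<1$, and Theorem \ref{T1} gives \eqref{norm}.

For sharpness take the $\eta$-adic intervals of $[0,\infty)$ and $E=\bigcup_{k\ge0}[\eta^{-2k-2},\eta^{-2k-1})$. In an interval not containing $0$ the density of $E$ is $0$ or $1$. In $[0,\eta^{-j})$ it is $1/(\eta+1)$ for even $j\ge0$, it is $\eta/(\eta+1)$ for odd $j>0$, and it is less than $1/(\eta+1)$ for $j<0$. Thus $f=\ZI_E$ and $g=0$ satisfy \eqref{dom} with $\alpha=\eta/(\eta+1)$, and both assertions fail.
\end{proof}

\section{Weights on Euclidean spaces}

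Here $\mu$ is Lebesgue measure, denoted by $|\cdot|$, and $\ZB$ consists of the closed cubes with sides parallel to the axes. We take $B^*=5B$ and $\ZK=5^n$.

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{The inclusions.} We have $A_\infty\subset\Atr$ by Theorems \ref{T2} and \ref{T1}. The weight $e^{x_1}$ is not in $A_\infty$. It satisfies \eqref{tr} with $\delta=1$, because on two fifths of $5B$ it exceeds its maximum over $B$.

If $w\in\Atr$, then (b) and \eqref{low} with $H=\varnothing$ give $w(E)\le C\,d_B(E)^\delta w(5B)$ for $E\subset B$. Dividing $B$ into $4^n$ equal cubes, we can replace $5B$ by $2B$. So $\Atr\subset\Aw$.

\emph{The line.} Let $w\in\Aw$ with constants $\gamma,\delta$. We show that for small $h$,
\begin{equation}\label{line}
w(2I)\le2w(5I\setminus H)\quad\text{if }H\subset5I,\ |H|\le h|5I|.
\end{equation}
This gives \eqref{fix}, and hence $w\in\Atr$.

Let $M$ be the uncentered maximal operator. By the weak type inequality with constant $2$, the set $\{M\ZI_H>15h\}$ has measure at most $2|I|/3$. So there are points $a<b$, one in each component of $5I\setminus3I$, at which $M\ZI_H\le15h$. Split $L=(a,b)$ into intervals $J$ by the points $a+2^{-k}|L|$ and $b-2^{-k}|L|$, $k\ge1$. The intervals $2J$ lie in $L$ and overlap at most six times. Each $J$ lies in an interval of length $2|J|$ with endpoint $a$ or $b$, so $d_J(H)\le30h$. Consequently
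\[
w(H\cap L)\le\gamma(30h)^\delta\sum_Jw(2J)\le6\gamma(30h)^\delta w(L)\le w(L)/2
\]
for small $h$. As $2I\subset L\subset5I$, we get \eqref{line}.

\emph{Higher dimensions.} Let $n\ge2$ and $0<\rho\le1$. Consider a unit cube and a thin tube near it,
\[
D=(-2,-1)\times(0,1)^{n-1},\qquad P_\rho=(0,\infty)\times(0,\rho)^{n-1},
\]
and put $w_\rho=\ZI_D+e^{x_1/\rho}\ZI_{P_\rho}$. We claim that
\begin{equation}\label{rh}
|B|\,w_\rho(x)\le8^nn!\,w_\rho(2B),\quad x\in B\in\ZB.
\end{equation}
Let $\ell$ be the side of $B$, so that $2B\supset x+(-\ell/2,\ell/2)^n$. If $x\in P_\rho$, then with $r=\ell/(2\rho)$,
\[
w_\rho(2B)\ge w_\rho(x)\,\rho^n\min\{r,1\}^{n-1}(e^r-1)\ge w_\rho(x)\,(\ell/2)^n/n!.
\]
If $x\in D$ and $\ell\le8$, then $|2B\cap D|\ge(\ell/8)^n$. If $x\in D$ and $\ell>8$, then $2B$ contains $(0,\ell/4)\times(0,\rho)^{n-1}$, and so
\[
w_\rho(2B)\ge\rho^n\big(e^{\ell/(4\rho)}-1\big)\ge(\ell/4)^n/n!.
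\]
This proves \eqref{rh}.

Now let $e_2$ be the second coordinate vector and
\[
w(x)=\sum_{k\ge1}w_{\rho_k}(x-10^ke_2),\qquad\rho_k=k^{-2n}.
\]
The sum is locally finite, and \eqref{rh} is preserved by translations and sums. Hence $w\in\Aw$ with $\delta=1$.

For $k\ge5$ let $B$ be the cube of side $k$ concentric with $D+10^ke_2$, and let $u=1/(2k^n)$. Then $Q_B(w,u)\ge1$. The cube $5B$ meets the support of the $k$th summand only, and the density of the $k$th tube in $5B$ is at most $(\rho_k/(5k))^{n-1}\le u^2$. Applying \eqref{q3} with $H$ equal to this tube, we get
\[
\langle w\rangle_{5B,u^2}\le(5k)^{-n}\le u.
\]
So \eqref{tr} would give $1\le\gamma u^\delta$, which is false for large $k$. Thus $w\notin\Atr$, and $\Gamma_w\equiv1$ by Theorem \ref{T1}.
\end{proof}

Finally, we note that the simpler condition \eqref{fix}, in which a fixed portion of the hull is removed, is not necessary for $n\ge2$. The weight $w=e^{x_1}\ZI_{P_1}$ fails it, since $P_1$ has arbitrarily small density in large cubes. To see that $w\in\Atr$, let $B$ have side $\ell$ and right face in the plane $x_1=b$, and put $m=\min\{1,\ell^{1-n}\}$. Let $u\le1/(2\ZK)$ and $Q_B(w,u)>0$. Then $u<d_B(P_1)\le m$ and $Q_B(w,u)\le e^b$. The part of $P_1\cap5B$ where $x_1>b+\ell$ has density at least $m/\ZK\ge2u^2$ in $5B$. Hence
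\[
\langle w\rangle_{5B,u^2}\ge e^{b+\ell}m/(2\ZK)\ge c_ne^b,
\]
which gives \eqref{tr} with $\delta=1$.

\end{document}
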